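\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\newcommand{\pf}{\noindent\underline{Proof.} }
\newcommand{\cqfd}{\hfill\rule{2mm}{2mm}\medskip}

\title{Kapitza resistance and the stationary two-fluid limit for a Bose condensate with excitations.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\noindent\bf Abstract.}\hspace{0.1in}
The kinetic equation for the excitations of a Bose gas, coupled to the Gross--Pitaevskii equation for the condensate, is considered in a three-dimensional container with an unevenly heated wall. Stationary solutions are constructed for small Knudsen number and arbitrary Reynolds number. They converge to solutions of the incompressible two-fluid equations, corrected by a Knudsen layer of leading order. The boundary conditions of the limit are derived from a Milne problem. At the wall, normal flow is converted into superflow, and the heat flux obeys Kapitza's law. Unlike in a classical gas, the bulk temperature is constant at leading order and Fourier's law fails.

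\footnotetext[2]{Key words; Bose condensate, two component model, Milne problem, hydrodynamic limit, Kapitza resistance, thermal counterflow.}

\section{Introduction.}
This paper concerns the steady flow of a Bose gas below the condensation temperature. Arkeryd and Nouri \cite{AN1} solved a linearized half-line problem for the excitations of such a gas, intended as a description of its boundary layer at small Knudsen number. In their problem the energy flow is constant but the mass flow is not. We determine the effect of such layers on the nonlinear coupled system in three dimensions, and obtain from them the boundary conditions of two-fluid hydrodynamics.

Let $\Omega\subset\R^3$ be a bounded smooth domain with connected boundary and outward normal $\nn$. Lengths are measured in mean free paths, so that the gas fills $D=\Omega/\e$. The atomic mass, the reference temperature and the constant in front of the collision integrals are set to one. The excitations have distribution function $F(x,p)$ and density $n_e=\int F\,dp$. The condensate has wave function $\Psi=Ae^{iS/\hbar}$, density $n_c=A^2$ and velocity $v=\nabla S$.

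Fix $\hbar>0$, $\rho_s>0$, and an even potential $V\in C_c^\infty(\R^3)$ with $V\geq0$ and $g=\int V>0$. With $\PP(s)=(e^s-1)^{-1}$, the reference equilibrium is
\[
n_c=\rho_s,\quad v=0,\quad F=\PP(H_0),\quad H_0=\tfrac12|p|^2+\phi_0,\quad \phi_0=g\rho_s,\quad \rho_n=\int\PP(H_0)\,dp .
\]
Set $\delta n_c=n_c-\rho_s$ and $\delta n_e=n_e-\rho_n$ in $D$, both extended by zero. This extension means that the mean field of the wall equals that of gas at rest. At chemical potential $g\rho_s+2g\rho_n$, the stationary Zaremba--Nikuni--Griffin system \cite{KD,ZNG} reads
\begin{align}
&TF:=p\cdot\nabla_xF-\nabla\phi\cdot\nabla_pF=C_{12}(F)+C_{22}(F),\qquad \phi=\phi_0+2V*(\delta n_c+\delta n_e),\label{kin}\\
&-\frac{\hbar^2}{2}\Delta\Psi+(g\,\delta n_c+2V*\delta n_e)\Psi=\frac{i\hbar}{2n_c}\Big(\int C_{12}(F)\,dp\Big)\Psi .\label{gp}
\end{align}
With $H=\frac12|p|^2+\phi$, $F_i=F(p_i)$ and $H_i=H(p_i)$, the collision operators are
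\begin{align*}
C_{12}(F)(p)&=n_c\int\delta_3\,[\delta(p-p_1)-\delta(p-p_2)-\delta(p-p_3)]\\
&\hspace{2cm}\times\big((1+F_1)F_2F_3-F_1(1+F_2)(1+F_3)\big)\,dp_1dp_2dp_3,\\
C_{22}(F)(p_1)&=\int\delta_4\big((1+F_1)(1+F_2)F_3F_4-F_1F_2(1+F_3)(1+F_4)\big)\,dp_2dp_3dp_4,
\end{align*}
where
\[
\delta_3=\delta(p_1+v-p_2-p_3)\delta(H_1-H_2-H_3),\quad \delta_4=\delta(p_1+p_2-p_3-p_4)\delta(H_1+H_2-H_3-H_4).
\]
The wall is impermeable and reflects diffusely. Its inverse temperature is $1-\e\theta_w$ and its tangential velocity is $\e u_w$, where $\theta_w$ and $u_w$ are given on $\partial\Omega$. Thus on $\partial D$,
\begin{equation}\label{bc}
\begin{aligned}
&F=\PP\big((1-\e\theta_w(\e x))H-\e u_w(\e x)\cdot p-\e m(x)\big),\quad p\cdot\nn<0,\\
&\int p\cdot\nn\,F\,dp=0,\qquad \partial_\nn\Psi=0 .
\end{aligned}
\end{equation}
The unknown $m(x)$ is determined by the zero flux condition.

Write
\[
F=P+\e Mf,\qquad P=\PP(H),\qquad M=P(1+P),\qquad \la z\ra=\int zM\,dp .
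\]
Both $T$ and the collision operators annihilate $P$. So (\ref{kin}) takes the form
\begin{equation}\label{eqf}
Tf=Lf+\e\Gamma(f),
\end{equation}
where $L$ is linear and $\Gamma$ contains the quadratic and cubic terms. The equation is understood along almost every characteristic of $T$. The operator $L$ depends on $x$ through $(\phi,n_c,v)$. An index $0$ refers to the values $(\phi_0,\rho_s,0)$. We use the norms
\[
\|f\|=\operatorname{ess\,sup}\frac{|f|}{w},\quad w=e^{|p|^2/8},\qquad [f]=\sup_{x_0\in D}\Big(\int_{D\cap B(x_0,1)}\la f^2\ra_0\,dx\Big)^{1/2}.
\]
Let $\Pi=p\otimes p-\frac13|p|^2I$, and let $\hat\Pi$ be the solution of $L_0\hat\Pi=-\Pi$ orthogonal to the kernel of $L_0$. Set
\[
\gamma=\la p_1^2H_0\ra_0,\quad \eta=\la\Pi_{12}\hat\Pi_{12}\ra_0,\quad \chi=\la1\ra_0,\quad G_0=\min_{c\in\R}\int_{p_1>0}p_1(H_0-c)^2M_0\,dp .
\]
Outside collision integrals, $p_1,p_2,p_3$ denote the components of $p$. We assume throughout that
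\begin{equation}\label{weak}
6g\chi<1 .
\end{equation}
Since $M_0\leq H_0^{-2}$, it holds that $g\chi\leq2\sqrt2\pi^2\sqrt{g/\rho_s}$. So (\ref{weak}) is a weak coupling condition.

The Milne problem for this wall is
\begin{equation}\label{milne}
\begin{aligned}
&p\cdot\nabla_xz=L_0z,\qquad x\in\R^3,\ x_1>0,\qquad \|z\|<\infty,\\
&z=m(x)\ \text{ for } p_1>0,\qquad \la p_1z\ra_0=0,\qquad\text{at } x_1=0,
\end{aligned}
\end{equation}
where $m$ is again unknown. The results of the paper are the following.

\begin{theorem}\label{th1}
The solutions of (\ref{milne}) are the multiples of one function $Z(x_1,p)$. It is cylindrically symmetric in $p$, and has energy flow $\la p_1H_0Z\ra_0=1$. There are constants $c>0$ and $R_K\geq\frac1{2G_0}$ such that
\[
\int_0^\infty e^{cx_1}\la(Z-Z_\infty)^2\ra_0\,dx_1<\infty,\qquad Z_\infty=\frac{p_1}{\gamma}-R_KH_0 .
\]
\end{theorem}

\begin{theorem}\label{th2}
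Let $\theta_w$ and $u_w$ be any $C^2$ functions on $\partial\Omega$ with $u_w\cdot\nn=0$. Let $\bar\theta$ be the mean value of $\theta_w$, and set
\begin{equation}\label{kap}
Q=\frac{\theta_w-\bar\theta}{R_K}.
\end{equation}
(i) For every small enough $\e$, the problem (\ref{kin})--(\ref{bc}) has a solution with $F\geq0$ and
\begin{equation}\label{bounds}
\|f\|+\e^{-1}\|\phi-\phi_0\|_{W^{2,\infty}}+\e^{-1}\|A-\sqrt{\rho_s}\|_{W^{1,\infty}(D)}+\e^{-3/4}\|v\|_{W^{1,12}(D)}\leq C,
\end{equation}
where $C$ does not depend on $\e$.\\
(ii) Consider any sequence of solutions satisfying (\ref{bounds}), with $\e\to0$. There are $u\in W^{1,6}(\Omega)$ and a gradient field $v_s\in L^{12}(\Omega)$ solving
\begin{align}
&\rho_n(u\cdot\nabla)u+\nabla\pi=\eta\Delta u,\qquad \dv u=\dv v_s=0&&\text{in }\Omega,\label{ns}\\
&u=u_w-\frac{Q}{\gamma}\,\nn,\qquad(\rho_nu+\rho_sv_s)\cdot\nn=0&&\text{on }\partial\Omega,\label{nsbc}
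\end{align}
such that along a subsequence
\begin{align}
&\Big[f-\bar\theta H_0-u(\e x)\cdot p-Q(\e\hat x)\,(Z-Z_\infty)(d(x),p)\Big]\to0,\label{conv}\\
&\frac1\e v(\cdot/\e)\to v_s\ \text{ in }L^2(\Omega),\qquad -\frac1\e\int p\cdot\nn\,HF(\cdot/\e,p)\,dp\to Q\ \text{ in }L^2(\partial\Omega).\label{conv2}
\end{align}
Here $d(x)$ is the distance to $\partial D$ and $\hat x$ is the nearest boundary point. The last term in (\ref{conv}) is written in a frame with first axis $-\nn(\hat x)$, and is omitted for $d(x)>\e^{-1/2}$.
\end{theorem}

\noindent{\bf Remarks.}\\
The system (\ref{ns}) is the steady incompressible form of Landau's two-fluid equations, with normal velocity $u$ and superfluid velocity $v_s$. The constant $\gamma$ is the entropy density, so that $\gamma u$ is the heat flux. Relation (\ref{kap}) is Kapitza's law, and (\ref{nsbc}) are the boundary conditions used in the physics of superfluids \cite{Kh}. The normal fluid leaves the hot parts of the wall and the superfluid flows towards them. The conversion takes place in the layer, where the mass flow $\la p_1Z\ra_0$ passes from $0$ to $\rho_n/\gamma$. Temperature differences of order $\e$ drive a heat flux of order $\e$, whereas Fourier's law would give $\e^2$. The conductance $1/R_K$ is at most twice the collisionless value $G_0$.

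The gas is within $O(\e)$ of equilibrium, but $\theta_w$ and $u_w$ need not be small, so the Reynolds number is arbitrary. For small data the limit is unique and no subsequence is needed. The connectedness of $\partial\Omega$ serves only to give Leray's a priori bound for (\ref{ns}).

In contrast to \cite{AN1}, there is no cut-off and no symmetry assumption in $C_{12}$, and the condensate is an unknown. Two features of the model are essential for the proof. The operator $C_{22}$ is kept, and bounds the collision frequency from below. The mean fields involving the excitations are formed with a smooth potential $V$, which makes the force Lipschitz. The limit depends on $V$ only through $g$. We do not treat $V=g\delta$, and we prove neither uniqueness of the kinetic solution nor a rate of convergence.
\medskip

For the two component model, well-posedness close to equilibrium in a periodic slab is proven in \cite{AN2}, for a simplified system without force term. Discrete velocity versions of the problem in \cite{AN1} are classified in \cite{Be}. Two-fluid equations are derived formally, and without walls, in \cite{NG,Al,JT}. The Kapitza resistance is computed for linear relaxation models in \cite{LY}. We know of no earlier rigorous derivation of (\ref{kap}) or (\ref{nsbc}) from a nonlinear kinetic equation.

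For the classical Boltzmann equation, the Milne problem is solved in \cite{BCN}, and the formal theory of the resulting boundary conditions can be found in \cite{So}. The stationary Navier--Stokes limit in bounded three-dimensional domains is proven for small data in \cite{EGKM} with diffuse reflection, and in \cite{OW} with given indata and a layer of leading order. From \cite{OW} we take the idea of combining a conservation law with a test function built on $\hat\Pi$. The passage from $L^2$ to $L^\infty$ by iterating Duhamel's formula follows \cite{Gu}. It has to be modified here, since the linearization of $C_{12}$ averages over surfaces, which moreover move with $v$. No asymptotic expansion is used. We rely on compactness and Liouville theorems, in the spirit of \cite{AL}, and on a Caccioppoli inequality modelled on \cite{GM}.

Section 2 collects the properties of $L$, and Section 3 classifies the solutions of (\ref{milne}). The limit $\e\to0$ is carried out in Section 4. It yields the a priori bound from which existence is deduced in Section 5.

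\section{The linearized collision operator.}
In this section $(\phi,n_c,v)$ is a parameter in a small neighbourhood of $(\phi_0,\rho_s,0)$, and all constants are uniform in it. Then $P$ and $M$ are comparable to $e^{-|p|^2/2}$, and $w$ to $e^{H/4}$. Set $|z|_M^2=\la z^2\ra$ and $|z|_\nu^2=\la(1+|p|)z^2\ra$.

With $k_i=p_i-v$ and $\kappa=\phi+\frac12|v|^2$, the two kinds of collisions are described by
\begin{equation}\label{res}
k_1=k_2+k_3,\quad k_2\cdot k_3=\kappa,\qquad\text{and}\qquad p_1+p_2=p_3+p_4,\quad(p_1-p_3)\cdot(p_2-p_3)=0 .
\end{equation}
Given one momentum $p=k+v$, the others vary as follows.
\begin{itemize}
\item[(a)] For $p=p_1$ in $C_{12}$, $k_2$ runs over the sphere with centre $k/2$ and radius $\varrho=(\frac14|k|^2-\kappa)_+^{1/2}$, with measure $dS/(2\varrho)$.
\item[(b)] For $p=p_2$ in $C_{12}$, $k_3$ runs over the plane $k\cdot k_3=\kappa$, with measure $dS/|k|$. The case $p=p_3$ is the same.
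\item[(c)] For $p=p_1$ in $C_{22}$, $p_2$ runs over $\R^3$, and $p_3$ over the sphere with diameter $[p,p_2]$, with measure $dS/|p-p_2|$.
\end{itemize}
Since $P/(1+P)=e^{-H}$, linearization gives
\begin{equation}\label{form}
\begin{aligned}
\DD(z,y):=-\la yLz\ra&=n_c\int\delta_3\,(M_1M_2M_3)^{1/2}(z_1-z_2-z_3)(y_1-y_2-y_3)\\
&\quad+\frac14\int\delta_4\,(M_1M_2M_3M_4)^{1/2}(z_1+z_2-z_3-z_4)(y_1+y_2-y_3-y_4).
\end{aligned}
\end{equation}
Split $L=K-\nu$, where $\nu$ comes from the products $z_iy_i$ and $K$ from the products $z_iy_j$, $i\neq j$. Let $K^+$ be obtained from $K$ by making all signs positive. We also write $C_{12}+C_{22}=C^+(F)-\ell(F)F$, where $C^+$ collects the terms without a factor $F(p)$. Then $\nu=\ell(P)$.

\begin{lemma}\label{l21}
It holds that $c(1+|p|)\leq\nu\leq C(1+|p|)$ and $K^+w\leq Cw$. The function $\nu$ is locally H\"older continuous of order $\frac12$, with a constant growing polynomially in $|p|$. The map $z\mapsto\Gamma(z)/\nu$ is bounded and Lipschitz for $\|\cdot\|$ on bounded sets, and there $|\ell(P+\e Mz)-\nu|\leq C\e\nu$.
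\end{lemma}
\pf The contribution of (c) to $\nu$ is comparable to the collision frequency of hard spheres. Those of (a) and (b) are nonnegative and $O(1+|p|)$. The term (b) vanishes to infinite order at $k=0$, since its plane is at distance $\kappa/|k|$ from the origin. So the only failure of Lipschitz continuity comes from $\varrho$.

The surface integral of a Gaussian over a sphere of radius $r$ is at most $C\min(1,r^2)$. By energy conservation, the terms of $K^+w/w$ are bounded by constants times
\[
\int e^{-H_3/4}\frac{dS}{\varrho},\qquad\int e^{-3H_3/4}\frac{dS}{|k|},\qquad\int e^{-3H_2/4}\int e^{-H_4/4}\frac{dS}{|p-p_2|}\,dp_2,\qquad\frac{1+|p|}{w},
\]
which are all bounded.

The cubic terms cancel in $C_{12}$, and the quartic ones in $C_{22}$. Bound every factor $F_i$ in a remaining product by $e^{-3H_i/4}$. By energy conservation the product then integrates to $O(\nu e^{-3H/4})$. The claims on $\Gamma$ and $\ell$ follow by multilinearity. \cqfd

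\begin{lemma}\label{l22}
The kernel of $L$ is spanned by $H$ and the components of $p-v$. If $z=aH+b\cdot(p-v)+z^\perp$ is the corresponding orthogonal decomposition in $L^2(M\,dp)$, then
\begin{equation}\label{gap}
c|z^\perp|_\nu^2\leq\DD(z,z)\leq C|z^\perp|_\nu^2 .
\end{equation}
\end{lemma}
\pf The upper bound follows from that of $\nu$. The second integral in (\ref{form}) is comparable to the Dirichlet form of the linearized hard sphere operator. By the classical spectral inequality \cite{CIP}, it dominates $c|z-y|_\nu^2$ for some $y=c_0+a'H+b'\cdot(p-v)$. The first integral is at least $cc_0^2-C|z-y|_\nu^2$. Hence $\DD(z,z)\geq c|z-a'H-b'\cdot(p-v)|_\nu^2\geq c|z^\perp|_\nu^2$. \cqfd

\begin{lemma}\label{l23}
$K$ is bounded on $L^2(M\,dp)$. For $N\geq1$ there is an operator $K_N$, with a smooth kernel depending continuously on the parameters, such that
\[
|Kz-K_Nz|_M\leq CN^{-1/2}|z|_M,\qquad|(1+|p|)^{-1}\nabla_pK_Nz|_M\leq CN^2|z|_M .
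\]
\end{lemma}
\pf By (\ref{res}) and (\ref{form}), the part of $M^{1/2}KM^{-1/2}$ coming from $C_{12}$ is a finite sum of operators with kernels $\delta(\Theta(p,q))\alpha(p\pm q)$. Here $\alpha$ is a Schwartz function, namely $M^{1/2}$ of the third momentum, and
\[
\Theta=\pm p\cdot q+\Theta_1(p)+\Theta_2(q)
\]
is quadratic. The part coming from $C_{22}$ is an integral of such operators over one more momentum $p'$, against $M^{1/2}(p')dp'$.

Write $\delta(\Theta)=\frac1{2\pi}\int e^{i\lambda\Theta}d\lambda$. The operator with kernel $e^{i\lambda\Theta}\alpha(p\pm q)$ has norm at most $C$ on $L^2(\R^3)$, by Young's inequality. Its norm is also at most $C|\lambda|^{-3/2}$, as is seen by expanding $\alpha$ in plane waves and using Plancherel's theorem. Define $K_N$ by restricting to $|\lambda|\leq N$. This gives the first estimate. The second follows by differentiating the kernel and using Young's inequality. \cqfd

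By Lemma \ref{l22}, $\hat\Pi$ is well defined, $|\hat\Pi|_\nu<\infty$ and $\eta>0$. By rotation invariance $\hat\Pi$ is even in $p$, and
\begin{equation}\label{iso}
\la p_kp_l\hat\Pi_{ij}\ra_0=\eta\big(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}-\tfrac23\delta_{ij}\delta_{kl}\big).
\end{equation}
The force term requires a differentiable substitute for $\hat\Pi$.

\begin{lemma}\label{l24}
There are $c_1\in(0,\frac14)$ and, for small $\e$, smooth compactly supported functions $\tilde\Pi(p)$ such that
\[
|\tilde\Pi-\hat\Pi|_\nu\leq C\e^{c_1},\qquad|\nabla\tilde\Pi|_\nu\leq C\e^{-1/4},\qquad|\la z(L\tilde\Pi+\Pi)\ra|\leq C\e^{c_1}|z|_\nu .
\]
The last estimate holds for all $z$, whenever $|\phi-\phi_0|+|n_c-\rho_s|+|v|\leq C\e^{3/4}$.
\end{lemma}
\pf At the reference parameters, $\nu\hat\Pi=\Pi+K\hat\Pi\in L^2(M_0dp)$. Let $\nu_N$ be $\nu$ mollified at scale $1/N$. Let $\tilde\Pi$ be $(\Pi+K_N\hat\Pi)/\nu_N$, smoothly cut off to $|p|\leq R$. By Lemmas \ref{l21} and \ref{l23},
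\[
|\tilde\Pi-\hat\Pi|_\nu\leq C(R^{-1/2}+R^CN^{-1/2}),\qquad|\nabla\tilde\Pi|_\nu\leq CR^CN^2 .
\]
The first two estimates follow on taking $N=\e^{-1/10}$ and $R$ a small enough power of $N$.

The affine map $\mathfrak a(p)=v+(\kappa/\phi_0)^{1/2}p$ carries the collisions (\ref{res}) for the reference parameters onto those for $(\phi,v)$. On the collisions with all momenta at most $3R$, it changes the measures in (\ref{form}) by a factor $1+O(\e^{3/4}R^2)$. By (a)--(c) and the Cauchy--Schwarz inequality, the other collisions contribute $O(e^{-cR^2}|z|_\nu)$ to $\DD(z,\tilde\Pi)$. With $z'$ the restriction of $z$ to $|p|\leq4R$, it follows that
\[
\DD(z,\tilde\Pi)=\DD_0(z'\circ\mathfrak a,\tilde\Pi\circ\mathfrak a)+O(\e^{1/2}|z|_\nu).
\]
Now $|\tilde\Pi\circ\mathfrak a-\tilde\Pi|_\nu\leq C\e^{3/4}R|\nabla\tilde\Pi|_\nu\leq C\e^{1/4}$. So $\tilde\Pi\circ\mathfrak a$ may be replaced by $\hat\Pi$, with an error $O(\e^{c_1}|z|_\nu)$. Finally $\DD_0(z'\circ\mathfrak a,\hat\Pi)=\la(z'\circ\mathfrak a)\Pi\ra_0=\la z\Pi\ra+O(\e^{1/2}|z|_\nu)$. \cqfd

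\section{The Milne problem.}
All quantities in this section are taken at the reference parameters.

\begin{proposition}\label{p31}
A solution of $p\cdot\nabla_xz=L_0z$ in $\R^3$ with $\|z\|<\infty$ has the form $aH_0+b\cdot p$, with $a$ and $b$ constant. The space $\mathcal M$ of solutions of (\ref{milne}) has dimension at most one. If $\mathcal M\neq\{0\}$, then Theorem \ref{th1} holds.
\end{proposition}
That $\mathcal M\neq\{0\}$ is shown at the end of Section 5.
\medskip

\pf We first prove that $z\in\mathcal M$ depends on $x$ only through $x_1$. At the wall,
\begin{equation}\label{wall}
\la p_1z^2\ra=\la p_1(z-m)^2\ra=-\int_{p_1<0}|p_1|(z-m)^2M\,dp\leq0 .
\end{equation}
Let $B_R^+$ be the half-ball of radius $R$. Multiply the equation by $zM$ and by a cut-off function in $x$. Then (\ref{gap}) and (\ref{wall}) give
\begin{equation}\label{c1}
\int_{B_R^+}|z^\perp|_\nu^2\,dx\leq\frac CR\int_{B_{2R}^+}|z|_\nu^2\,dx .
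\end{equation}
Write $z=aH_0+b\cdot p+z^\perp$, and take the moments of the equation against $p$, $H_0$ and $\Pi$. They express $\nabla a$ and $\nabla b+(\nabla b)^T$ through moments of $z^\perp$ and their first derivatives. Every second derivative of $b$ is a combination of first derivatives of $\nabla b+(\nabla b)^T$. So on a cube of fixed size in the half-space, $\nabla^2(a,b)$ is bounded in $H^{-2}$ by the norm of $z^\perp$. By the inequality of Ne\v cas \cite{Ne}, that norm also bounds the $L^2$ distance from $(a,b)$ to the affine functions.

Let $h$ be parallel to the wall with $|h|\leq1$, and set $\tau_hz=z(\cdot+h)-z$. Since $\tau_h^2$ annihilates affine functions, (\ref{c1}) implies that for large $R$
\[
\int_{B_R^+}|\tau_h^2z|_\nu^2\,dx\leq\frac CR\int_{B_{4R}^+}|z|_\nu^2\,dx .
\]
As $\tau_h$ preserves $\mathcal M$, this may be applied four times. It gives $\int_{B_R^+}|\tau_h^8z|_\nu^2\,dx\leq C/R$, and so $\tau_h^8z=0$. The bounded sequence $j\mapsto z(x+jh,p)$ is then a polynomial, hence constant. In the whole space the argument applies to every $h$, which proves the first claim.

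Now let $z=z(s,p)$ with $s=x_1$. As in \cite{BCN,AN1}, consider the entropy flux $W=\frac12\la p_1z^2\ra$. It is bounded and $W'=-\DD(z,z)$. Hence $|z^\perp|_\nu\in L^2(\R^+)$. The flows $\la p_1H_0z\ra$ and $\la p_1p_iz\ra$ are constant. For $i=2,3$ the latter equals $\la p_1p_iz^\perp\ra$, so it vanishes, and then $\la p_1\hat\Pi_{1i}z\ra$ is constant too. Up to $O(|z^\perp|_\nu)$, the constants
\[
\la p_1H_0z\ra,\qquad\la p_1^2z\ra,\qquad\la p_1\hat\Pi_{1i}z\ra\quad(i=2,3)
\]
equal $\gamma b_1$, $\gamma a$ and $\eta b_i$. So there is a constant state $z_\infty=a_\infty H_0+b_\infty\cdot p$ with $|z-z_\infty|_\nu\leq C|z^\perp|_\nu$, and $\gamma b_{\infty1}$ is the energy flow. The function $Y=\frac12\la p_1(z-z_\infty)^2\ra$ is integrable, and
\[
Y'\leq-c|z-z_\infty|_\nu^2\leq-c|Y| .
\]
Thus $Y$ is nonnegative and decays exponentially, and so does $\int_s^\infty|z-z_\infty|_\nu^2$.

Since $W\to\gamma a_\infty b_{\infty1}$ at infinity, (\ref{wall}) gives
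\begin{equation}\label{rk}
-\gamma a_\infty b_{\infty1}=\frac12\int_{p_1<0}|p_1|(z(0,p)-m)^2M\,dp+\int_0^\infty\DD(z,z)\,ds .
\end{equation}
If the energy flow vanishes, then $z^\perp=0$ and $z=z_\infty$. The condition $z_\infty=m$ for $p_1>0$ then forces $z=0$. So an element of $\mathcal M$ is determined by its energy flow.

Suppose that $Z\in\mathcal M$ has energy flow one. By uniqueness it is cylindrically symmetric, so $Z_\infty=p_1/\gamma-R_KH_0$, with $R_K$ given by (\ref{rk}). For every constant $c$, the boundary conditions imply
\[
1=-\int_{p_1<0}|p_1|(H_0-c)(Z(0,p)-m)M\,dp .
\]
By the Cauchy--Schwarz inequality and (\ref{rk}), $1\leq2G_0R_K$. \cqfd

\section{The limit of small Knudsen number.}
As long as $\mathcal M=\{0\}$ has not been excluded, we agree that $Q$, $Z$ and $Z_\infty$ are zero in that case.

\begin{proposition}\label{p41}
Consider a sequence of solutions of (\ref{kin})--(\ref{bc}) with data $(\tau_\e\theta_w,\tau_\e u_w)$, where $\e\to0$ and $\tau_\e\to\tau\in[0,1]$. Assume (\ref{bounds}). Then the conclusions of Theorem \ref{th2}(ii) hold for the data $(\tau\theta_w,\tau u_w)$. If $\mathcal M=\{0\}$, then $\tau\theta_w$ is constant. Moreover
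\[
\limsup\,[f]\leq C_*,
\]
where $C_*$ depends neither on $\tau$ nor on the constant in (\ref{bounds}).
\end{proposition}
The proof occupies this section. We write $(\theta_w,u_w)$ for $(\tau\theta_w,\tau u_w)$. All constants other than $C_*$ may depend on the one in (\ref{bounds}). By Sobolev's inequality, $|v|\leq C\e^{3/4}$.

Integration along backward characteristics gives the solution of $Tz+\nu z=y$ with incoming values $z_{in}$ in the form
\begin{equation}\label{duh}
z=\mathcal Ez_{in}+\mathcal Sy,\qquad\|\mathcal Ez_{in}\|\leq C\|z_{in}\|,\qquad\|\mathcal Sy\|\leq C\|y/\nu\| .
\end{equation}
The bounds hold because $H$ is constant on characteristics.

We use the following averaging lemma \cite{DL}. If $p\cdot\nabla_xz_j=y_j+\dv_py_j'$, with $z_j$, $y_j$ and $y_j'$ bounded in $L^2_{loc}$, then $\int z_j\alpha(p)dp$ is relatively compact in $L^2_{loc}$ for every $\alpha\in C_c^\infty$. Together with Lemma \ref{l23} and $K^+w\leq Cw$, it shows that $Kz_j$ is locally compact in $L^2(M\,dp\,dx)$, whenever $\|z_j\|+\|Tz_j/\nu\|$ is bounded and the coefficients converge uniformly.

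\begin{lemma}\label{l42}
Let $x_\e\in\bar D$ be translated to the origin. Along a subsequence, $D$ tends to $\R^3$ or to a half-space, and $f$ converges in $L^2_{loc}(dx;L^2((1+|p|)M_0dp))$. The traces converge in the same way, the boundaries being written as graphs. In $\R^3$ the limit is $aH_0+b\cdot p$, with $a$ and $b$ constant. In a half-space it is
\begin{equation}\label{loc}
\theta_w(X)H_0+u_w(X)\cdot p+\beta Z,\qquad X=\lim\e x_\e,\quad\beta\in\R .
\end{equation}
\end{lemma}
\pf Along a subsequence $Kf$ converges strongly, and $\e\Gamma(f)\to0$. Insert this in (\ref{duh}). The characteristics preserve volume and tend to straight lines. In $\R^3$, this gives the convergence of $f$ in measure.

In a half-space, consider first the momenta pointing towards the wall. Their backward characteristics stay in $D$ for times tending to infinity. So for these momenta $f$ and its trace converge in measure. By the zero flux condition, $m$ and the incoming trace then converge, and (\ref{duh}) gives the convergence for all momenta. The bound $|f|\leq Cw$ turns this into $L^2$ convergence.

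The limit solves $p\cdot\nabla_xz=L_0z$. In a half-space, $z-\theta_w(X)H_0-u_w(X)\cdot p$ satisfies (\ref{milne}). Proposition \ref{p31} concludes. \cqfd

We next need the conservation laws. Since $TH=0$ and $H$ is a collision invariant,
\begin{equation}\label{energy}
\dv\la pHf\ra=0 .
\end{equation}
With $\mathcal R=\int C_{12}(F)dp$, equation (\ref{gp}) is equivalent to
\begin{equation}\label{mad}
\dv(n_cv)=-\mathcal R,\qquad\tfrac12|v|^2+U_q+g\,\delta n_c+2V*\delta n_e=0,\qquad U_q=-\frac{\hbar^2\Delta A}{2A}.
\end{equation}
In particular $U_q=O(\e)$. Momentum is exchanged between the two components, and only the total is conserved. For functions $y$ and $y'$, define the Irving--Kirkwood tensor
\[
\mathcal V(y,y')_{ij}(x)=-\int_{\R^3}\int_0^1\partial_iV(h)\,h_j\,y(x+(1-t)h)\,y'(x-th)\,dt\,dh .
\]
It satisfies $\dv\mathcal V(y,y')=y\nabla V*y'+y'\nabla V*y$.

\begin{lemma}\label{l43}
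It holds that
\begin{equation}\label{mom}
\dv\big(\la p\otimes p\,f\ra+\e\sigma^0\big)=0,\qquad|\sigma^0|\leq C(1+|v|^2/\e^2),
\end{equation}
where, up to a scalar function times the identity,
\[
\e^2\sigma^0=n_cv\otimes v+\hbar^2\nabla A\otimes\nabla A+2\mathcal V(\delta n_c,\delta n_e)+\mathcal V(\delta n_e,\delta n_e).
\]
\end{lemma}
\pf Let $\bar n(\phi)=\int P\,dp-\rho_n$. As $p-v$ is a collision invariant and $v$ is a gradient,
\[
\e\dv\la p\otimes p\,f\ra+(\delta n_e-\bar n(\phi))\nabla\phi=\mathcal Rv=-\dv(n_cv\otimes v)+\tfrac12n_c\nabla|v|^2 .
\]
By (\ref{mad}),
\begin{align*}
\tfrac12n_c\nabla|v|^2&=\tfrac12\nabla\big(\rho_s|v|^2-g\,\delta n_c^2\big)-\delta n_c\nabla U_q-2\delta n_c\nabla V*\delta n_e,\\
\delta n_c\nabla U_q&=\nabla\big(\delta n_cU_q-\tfrac{\hbar^2}2|\nabla A|^2\big)+\hbar^2\dv(\nabla A\otimes\nabla A).
\end{align*}
Moreover $\delta n_e\nabla\phi=2\delta n_e\nabla V*(\delta n_c+\delta n_e)$ and $\bar n(\phi)\nabla\phi=\nabla\int_{\phi_0}^\phi\bar n$. Collecting terms gives (\ref{mom}), all the scalar functions being $O(\e^2+|v|^2)$. \cqfd

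Write $f=aH+b\cdot(p-v)+f^\perp$ at each point. Let $\theta_\e$ be the mean of $a$ over $B_*/\e$, where $B_*$ is a fixed small ball inside $\Omega$.

\begin{lemma}\label{l44}
If $B=B(x,r)$ and $B(x,4r)\subset D$, then
\begin{equation}\label{cacc}
\int_B\big(|f^\perp|_\nu^2+|a-\theta_\e|^2\big)\leq Cr .
\end{equation}
For all $x\in D$ and $R\geq1$,
\begin{equation}\label{l1}
\int_{D\cap B(x,R)}|f^\perp|_\nu\leq CR^2\log(2+R).
\end{equation}
\end{lemma}
\pf Let $\omega=\e+|v|^2/\e$, so that $|v|\leq\omega$. By H\"older's inequality and (\ref{bounds}),
\[
\int_{2B}\omega^2\leq C(\e^2r^3+\e r^2)\leq Cr,
\]
since $r\leq C/\e$. Up to errors $O(|f^\perp|_\nu+\omega)$,
\begin{equation}\label{fl}
\la p\otimes p\,f\ra+\e\sigma^0\simeq\gamma aI,\qquad\la pHf\ra\simeq\gamma b,\qquad\tfrac12\la pf^2\ra\simeq\gamma ab .
\end{equation}
Denote by $a_{B'}$ the mean of $a$ over a ball $B'\subset D$. The Ne\v cas inequality $\|a-a_{B'}\|_{L^2}\leq C\|\nabla a\|_{H^{-1}}$ is invariant under dilations. With (\ref{mom}) it gives
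\begin{equation}\label{pr}
\int_{B'}|a-a_{B'}|^2\leq C\int_{B'}(|f^\perp|_\nu^2+\omega^2).
\end{equation}
Multiply (\ref{eqf}) by $fM$, and recall that $\Gamma(f)$ is orthogonal to the kernel of $L$. By (\ref{gap}) and (\ref{energy}),
\[
\dv\big(\tfrac12\la pf^2\ra-a_{2B}\la pHf\ra\big)+c|f^\perp|_\nu^2\leq C\e^2 .
\]
By (\ref{fl}), the vector under the divergence is $O(|a-a_{2B}|+|f^\perp|_\nu+\omega)$. Integrate against a cut-off function and use (\ref{pr}) on $2B$. With $E(B)=\int_B|f^\perp|_\nu^2$, the result is
\[
E(B)\leq Cr^{1/2}E(2B)^{1/2}+Cr .
\]
Let $E_*$ be the supremum of $E(B)/r$ over the balls in the statement. It is finite for each $\e$. The ball $2B$ is covered by a bounded number of such balls of radius $r/4$. Hence $E_*\leq CE_*^{1/2}+C$, and $E_*\leq C$.

By (\ref{pr}), the means of $a$ over two well overlapping such balls, with radii of order $r$, differ by $O(1/r)$. The ball $B$ can be joined to $B_*/\e$ by a chain of them, containing a bounded number of balls of each dyadic radius above $cr$. This proves (\ref{cacc}).

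Finally, by (\ref{cacc}), each region $2^j\leq d\leq2^{j+1}$ with $1\leq2^j\leq R$ contributes $O(R^2)$ to (\ref{l1}). So do the regions $d\leq1$ and $d\geq R$. \cqfd

Extract a subsequence with $\theta_\e\to\bar\theta$. Apply (\ref{cacc}) to large fixed balls in the limits of Lemma \ref{l42}. In $\R^3$ it gives $a=\bar\theta$. In a half-space it gives
\[
\theta_w(X)-\beta R_K=\bar\theta,
\]
or $\theta_w(X)=\bar\theta$ if $\mathcal M=\{0\}$. So $\beta=Q(X)$, with $Q$ defined by (\ref{kap}) in terms of this $\bar\theta$. This holds for every sequence of points at bounded distance from the boundary. Therefore
\begin{equation}\label{unif}
f\ \text{and its trace approach}\ \theta_wH_0+u_w\cdot p+QZ\ \text{uniformly along}\ \partial D,
\end{equation}
in the local norms of Lemma \ref{l42}. In particular $\la p\cdot\nn Hf\ra\to-Q$, which is the second limit in (\ref{conv2}). By (\ref{energy}), $\int_{\partial\Omega}Q=0$. So $\bar\theta$ is the mean of $\theta_w$, and the field $u_b=u_w-Q\nn/\gamma$ has zero total flux.

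It remains to determine $b$. Set
\[
\sigma=\sigma^0+\la\Gamma(f)\tilde\Pi\ra-\e^{-1}\la(f-f^\perp)\nabla\phi\cdot\nabla_p\tilde\Pi\ra .
\]
An integration by parts in $p$ shows that the last term is $O(|\nabla\phi|/\e)$. Hence $\sigma(\cdot/\e)$ is bounded in $L^6(\Omega)$. Let $u_\e$ solve the Stokes problem
\begin{equation}\label{st}
-\eta\Delta u_\e+\nabla\pi_\e+\e\dv\sigma=0,\quad\dv u_\e=0\ \text{ in }D,\qquad u_\e=u_b(\e x)\ \text{ on }\partial D .
\end{equation}
By the $L^q$ theory of the Stokes system \cite[Ch.~IV]{Ga}, $u_\e(\cdot/\e)$ is bounded in $W^{1,6}(\Omega)$. Along a subsequence it converges uniformly to some $u\in W^{1,6}(\Omega)$, with $\dv u=0$ and trace $u_b$.

Let $\zeta\in C_c^\infty(B(0,1))$ have integral one, and set $\zeta_r=r^{-3}\zeta(\cdot/r)$.

\begin{lemma}\label{l45}
For $r\geq2$,
\[
\limsup_{\e\to0}\ \sup_{d(x_0)\geq2r}\Big|\int\zeta_r(x-x_0)(b-u_\e)(x)\,dx\Big|\leq C\frac{\log r}{r}.
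\]
\end{lemma}
\pf For a unit vector $e$, solve
\[
-\Delta\psi+\nabla q=\zeta_r(\cdot-x_0)e,\quad\dv\psi=0\ \text{ in }D,\qquad\psi=0\ \text{ on }\partial D .
\]
The Green matrix of this problem satisfies $|\nabla_y^j\mathcal G(x,y)|\leq C|x-y|^{-1-j}$ for $j=0,1$, and vanishes for $y\in\partial D$ \cite[Sec.~IV.8]{Ga}. These bounds are invariant under dilations. With $\varrho=r+|x-x_0|$, they give $|\psi|\leq C\varrho^{-1}\min(1,d(x_0)/\varrho)$. Apply the local Schauder estimates on balls of radius $\varrho/4$, and normalize $q$ to vanish at a point at distance of order $1/\e$ from $x_0$. Then
\begin{equation}\label{green}
|\nabla\psi|+|q|+\varrho\,(|\nabla^2\psi|+|\nabla q|)\leq C\varrho^{-2}\min(1,d(x_0)/\varrho).
\end{equation}

Multiply (\ref{eqf}) by $M\tilde\Pi_{ij}\partial_j\psi_i$ and integrate. By Lemma \ref{l24},
\[
\la\tilde\Pi Lf\ra=\la f^\perp L\tilde\Pi\ra=-\la\Pi f\ra+O(\e^{c_1}|f^\perp|_\nu),\qquad\la f^\perp\nabla\phi\cdot\nabla_p\tilde\Pi\ra=O(\e^{c_1}|f^\perp|_\nu).
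\]
The term $\la\Pi f\ra$ is eliminated by (\ref{mom}), which gives $\int(\la\Pi f\ra+\e\sigma^0):\nabla\psi=0$. We obtain
\[
\int_D\la fp_k\tilde\Pi_{ij}\ra\partial_k\partial_j\psi_i=\int_{\partial D}\la p\cdot\nn\,\tilde\Pi f\ra:\nabla\psi-\e\int_D\sigma:\nabla\psi+O\Big(\e^{c_1}\int_D|f^\perp|_\nu|\nabla\psi|\Big).
\]
By (\ref{iso}) and $\dv\psi=0$, the integrand on the left is $\eta\,b\cdot\Delta\psi+O((|f^\perp|_\nu+\e^{c_1})|\nabla^2\psi|)$. Similarly, (\ref{energy}) and (\ref{fl}) give
\[
\gamma\int_Db\cdot\nabla q=\int_{\partial D}\la p\cdot\nn Hf\ra q+O\Big(\int_D(|f^\perp|_\nu+\e^{c_1})|\nabla q|\Big).
\]
On the other hand, by (\ref{st}),
\[
\int_Du_\e\cdot(-\Delta\psi+\nabla q)=\frac\e\eta\int_D\sigma:\nabla\psi+\int_{\partial D}(q\,u_b\cdot\nn-u_b\cdot\partial_\nn\psi).
\]
The terms with $\sigma$ cancel in the difference, and
\begin{align*}
\int_D\zeta_r(\cdot-x_0)\,e\cdot(b-u_\e)&=\int_{\partial D}\Big(u_b\cdot\partial_\nn\psi-\frac1\eta\la p\cdot\nn\,\tilde\Pi f\ra:\nabla\psi\Big)+\int_{\partial D}\Big(\frac1\gamma\la p\cdot\nn Hf\ra-u_b\cdot\nn\Big)q\\
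&\quad+O\Big(\int_D(|f^\perp|_\nu+\e^{c_1})\varrho^{-3}+\e^{c_1}\int_D|f^\perp|_\nu\,\varrho^{-2}\Big).
\end{align*}
Summing (\ref{l1}) over dyadic values of $\varrho$ bounds the last line by $C(r^{-1}\log r+\e^{c_1}\log^2\e)$.

On $\partial D$ it holds that $\nabla\psi=\partial_\nn\psi\otimes\nn$ and $\partial_\nn\psi\cdot\nn=0$. Replace $\tilde\Pi$ by $\hat\Pi$, and $f$ by $\theta_wH_0+u_w\cdot p+QZ$. The vector $\la p\cdot\nn\,\hat\Pi\nn\,Z\ra_0$ is parallel to $\nn$ by cylindrical symmetry, and $H_0$ contributes nothing by parity. So by (\ref{iso}), both boundary integrands vanish after this replacement. By (\ref{unif}), the error it causes in the moments tends to zero uniformly on boundary patches of unit size. That error is integrated against a function bounded by $Cd(x_0)\varrho^{-3}$, whose integral over $\partial D$ is bounded. Thus the boundary terms tend to zero, uniformly in $x_0$. \cqfd

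\noindent\underline{End of the proof of Proposition \ref{p41}.}
Let $d(x_\e)\to\infty$ and $\e x_\e\to X\in\bar\Omega$. Letting $r\to\infty$ in Lemma \ref{l45} shows that the limit in Lemma \ref{l42} is
\[
z_X=\bar\theta H_0+u(X)\cdot p .
\]
On $\partial\Omega$ we have $\theta_wH_0+u_w\cdot p+QZ_\infty=\bar\theta H_0+u_b\cdot p$. Together with (\ref{unif}) and the decay of $Z-Z_\infty$, this proves (\ref{conv}).

By (\ref{kin}), (\ref{bc}) and (\ref{mad}), the field $n_cv+\e\la pf\ra$ is orthogonal to all gradients in $D$. Since $\la p_1^2\ra_0=\rho_n$, (\ref{conv}) gives $\la pf\ra(\cdot/\e)\to\rho_nu$ in $L^2(\Omega)$. Hence $\e^{-1}v(\cdot/\e)$ converges in $L^2(\Omega)$ to the gradient field $v_s$ for which $\rho_sv_s+\rho_nu$ is orthogonal to all gradients. This gives the claims on $v_s$.

We finally pass to the limit in $\sigma$, around points with $d(x_\e)\to\infty$. By (\ref{mad}) and elliptic regularity, $(A-\sqrt{\rho_s})/\e$ and $(\phi-\phi_0)/\e$ are locally compact in $C^1$. Along a subsequence, $(\delta n_c,\delta n_e,\phi-\phi_0)/\e$ therefore converges in $L^2_{loc}$ to a bounded solution in $\R^3$ of
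\begin{equation}\label{stat}
\Big(g-\frac{\hbar^2}{4\rho_s}\Delta\Big)y_c=-2V*y_e,\qquad y_\phi=2V*(y_c+y_e),\qquad y_e=-\chi y_\phi+\bar\theta\la H_0\ra_0 .
\end{equation}
For the difference of two bounded solutions, the maximum principle gives $\|y_c\|_\infty\leq2\|y_e\|_\infty$, and then $\|y_e\|_\infty\leq6g\chi\|y_e\|_\infty$. By (\ref{weak}) the solution is unique. So it is constant, and does not depend on $X$. Thus $\nabla A/\e$ and $\nabla\phi/\e$ tend to zero, and the terms $\mathcal V/\e^2$ tend to a constant tensor.

Next, $\la\Gamma(f)\tilde\Pi\ra\to\la\Gamma_2(z_X)\hat\Pi\ra_0$, where $\Gamma_2$ is the quadratic part of $\Gamma$ at the reference parameters. For these parameters
\[
\PP(H_0-tz_X)=P_0+tM_0z_X+t^2M_0z'+O(t^3),\qquad z'=\tfrac12(1+2P_0)z_X^2,
\]
is an equilibrium for every small $t$. Therefore $\Gamma_2(z_X)=-L_0z'$, and $\la\Gamma_2(z_X)\hat\Pi\ra_0=\la z'\Pi\ra_0$. This is the coefficient of $t^2$ in $\int\Pi\,\PP(H_0-tz_X)dp$. The Planckian is isotropic around $p=tu/(1-t\bar\theta)$, so the coefficient is $\rho_n(u\otimes u-\frac13|u|^2I)$.

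Up to scalar functions times the identity and a constant tensor, $\sigma(\cdot/\e)$ thus tends to $\rho_nu\otimes u+\rho_sv_s\otimes v_s$ in $L^1(\Omega)$. As $v_s$ is a harmonic gradient, $\dv(v_s\otimes v_s)$ is a gradient. The limit of (\ref{st}) is (\ref{ns}).

The boundary is connected and $u_b$ has zero flux. The Leray--Hopf estimate and the regularity theory for (\ref{ns}) \cite[Ch.~IX]{Ga} then bound every weak solution in $L^\infty(\Omega)$, in terms of $\Omega$, $\eta/\rho_n$ and the data only. The bound is uniform in $\tau\in[0,1]$, since $\tau$ times one Hopf extension serves for all $\tau$. With (\ref{conv}) this gives $\limsup\,[f]\leq C_*$. \cqfd

\section{Existence.}
Call $(\phi,A,v)$ admissible if $\phi=\phi_0$ outside $\bar D+\operatorname{supp}V$ and
\[
\|\phi-\phi_0\|_{W^{2,\infty}}+\|A-\sqrt{\rho_s}\|_{W^{1,\infty}(D)}+\|v\|_{W^{1,12}(D)}\leq\e^{1/2}.
\]
These triples form a compact convex set $\mathcal A$ in $C^1\times C^0\times C^0$. Each of them defines $T$, $M$, $K$, $\nu$ and $\Gamma$. On $\partial D$, set $Jz=\int_{p\cdot\nn>0}p\cdot\nn\,zM\,dp$.

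\begin{lemma}\label{l51}
Given $C_0$, there is $C$ such that the following holds for small $\e$ and all admissible fields. If $\|z\|<\infty$, $\beta\geq0$, and
\[
|Tz+\nu z|\leq K^+|z|+\beta\nu w\ \text{ in }D,\qquad|z|\leq C_0(J|z|+\beta)w\ \text{ on }\partial D\text{ for }p\cdot\nn<0,
\]
then $\|z\|\leq C([z]+\beta)$.
\end{lemma}
\pf Otherwise there are $\e_j\to0$, admissible fields, and functions $z_j$ with $\|z_j\|=1$ and $[z_j]+\beta_j\to0$. Setting $z_j=0$ on a null set of characteristics, countably many times, we can make the hypotheses hold on every characteristic. In particular $|Tz_j|\leq C\nu w$. Put $K^+|z_j|=0$ outside $D$. Take any points $y_j\in\bar D$ and translate them to the origin. Along a subsequence, $D$ tends to a half-space or to $\R^3$.

Let $\Sigma$ be a sphere, or a plane not containing the origin. Let $\Sigma_j$ be spheres or planes tending to $\Sigma$, with converging parametrizations $\omega\mapsto q_j(\omega)$. Denote by $(X_j,\xi_j)(t,\omega)$ the backward characteristic from $(0,q_j(\omega))$. We claim that
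\begin{equation}\label{claim}
(K^+|z_j|)(X_j,\xi_j)\to0\quad\text{locally in measure with respect to }(t,\omega).
\end{equation}

As the force tends to zero in $W^{1,\infty}$, $(X_j,\xi_j)$ tends to $(-tq(\omega),q(\omega))$ locally in the Lipschitz norm. Almost every $q\in\Sigma$ is transversal to $\Sigma$. Near almost every $(t,\omega)$ we may therefore use $x=X_j$ as a uniformly bi-Lipschitz coordinate. Then $\xi_j(x)\to\xi(x)$ in the Lipschitz norm. We may assume that $x$ stays in a compact subset of the open limit domain.

The part of $K^+$ coming from $C_{22}$ is dominated by the hard sphere kernel, which is $O(1+|\xi-q|^{-1})$ on bounded sets. Since $[z_j]\to0$ and $|z_j|\leq w$, its contribution tends to zero in $L^1(dx)$.

By (a) and (b), the part coming from $C_{12}$, integrated in $x$, is an integral of $|z_j|$ over hypersurfaces in phase space. They are
\[
Y_j=\{(x,q):\Theta(\xi_j(x)-v_j(x),q-v_j(x))=\kappa_j(x)\},\qquad\Theta(\xi,q)=\xi\cdot q,\quad\xi\cdot q-|\xi|^2,\quad\xi\cdot q-|q|^2 .
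\]
In the third case only the points with $|\xi|^2>4\phi_0$ matter, since the mass of the sphere in (a) tends to zero elsewhere. Outside a set of $x$ whose measure tends to zero, $v_j$ agrees with a function of Lipschitz norm $O(\e_j^{1/4})$ \cite[Sec.~6.6]{EG}. So we may assume that $Y_j$ converges locally in the Lipschitz sense to $Y=\{\Theta(\xi(x),q)=\phi_0\}$.

Free transport is transversal to $Y$ almost everywhere. Indeed, with $e$ normal to $\Sigma$ at $\xi$, differentiating $x=-t\xi$ gives
\[
-t\,q\cdot\nabla_x\Theta(\xi(x),q)=\nabla_\xi\Theta\cdot\Big(q-\xi\,\frac{q\cdot e}{\xi\cdot e}\Big).
\]
On the two planes, $\xi\cdot q$ is constant, and the right-hand side is $|q|^2$ plus an affine function of $q$. On the sphere it equals
\[
\xi\cdot q-\phi_0-\frac{(\xi\cdot q)(q\cdot e)}{\xi\cdot e}.
\]
This is a nonzero polynomial whose quadratic part has rank at most two, so it does not vanish identically on a sphere. In all three cases its zero set in the surface is a null set.

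Thus almost every point of $Y$ has a neighbourhood $U$ such that the flow of $Y_j\cap U$ during a short time $t_0$ is uniformly bi-Lipschitz. Compare $z_j$ with its average along this flow. Then
\[
\int_{Y_j\cap U}|z_j|\leq C_U\big(t_0^{-1}[z_j]+t_0\big).
\]
Letting $j\to\infty$ and then $t_0\to0$ proves (\ref{claim}), by dominated convergence.

Take first $y_j\in\partial D$, and for $\Sigma$ the spheres centred at the origin. The backward characteristics of outgoing momenta stay in $D$ for times tending to infinity. By (\ref{claim}) and (\ref{duh}), $J|z_j|(y_j)\to0$. Hence the incoming values of $z_j$ tend to zero in $\|\cdot\|$.

For arbitrary $y_j$, (\ref{claim}) and (\ref{duh}) now show that $z_j(y_j,\cdot)\to0$ in measure on $\Sigma_j$. By polar coordinates the same holds on $\R^3$. For convergent $p_j$, the surfaces in (a) and (b) either converge to such a $\Sigma$ or have mass tending to zero. So $K^+|z_j|(y_j,p_j)\to0$. For large momenta, $K^+|z_j|\leq C\nu w/(1+|p|)$. Consequently $\|K^+|z_j|/\nu\|\to0$. By (\ref{duh}), $\|z_j\|\to0$, a contradiction. \cqfd

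\begin{lemma}\label{l52}
Let $A$ be the second component of an admissible triple. Let $\rho$ and $j$ satisfy $|\rho|+|j|+|\dv j|\leq C\e$ in $D$, and $j\cdot\nn=0$. For small $\e$ the system
\begin{align*}
&v'=\nabla S,\qquad\dv(A^2\nabla S+j)=0,\qquad\partial_\nn S=\partial_\nn A'=0,\\
&-\tfrac{\hbar^2}2\Delta A'+\big(\tfrac12|v'|^2+g\,\delta n_c+2V*\delta n_e\big)A'=0,\\
&\delta n_c=A'^2-\rho_s,\qquad\delta n_e=\bar n(\phi')+\rho,\qquad\phi'=\phi_0+2V*(\delta n_c+\delta n_e)
\end{align*}
has a unique admissible solution $(\phi',A',v')$. It satisfies the bounds in (\ref{bounds}), and depends continuously on $(A,\rho,j)\in C^0\times L^2\times L^2$.
\end{lemma}
\pf The Helmholtz projection is bounded on $L^{12}(D)$ \cite[Ch.~III]{Ga}, uniformly in $\e$ by scaling. Since $A^2-\rho_s$ is small, $\|v'\|_{L^{12}}\leq C\e|D|^{1/12}\leq C\e^{3/4}$. Summing the local $W^{2,12}$ estimates for the Neumann problem gives the same bound in $W^{1,12}(D)$.

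By the maximum principle, the inverse of $2g\rho_s-\frac{\hbar^2}2\Delta$ with Neumann condition has norm $(2g\rho_s)^{-1}$ on $L^\infty$. So for small $\delta n_e$ the second line has a unique solution $A'$ near $\sqrt{\rho_s}$. The map $\delta n_e\mapsto\delta n_c$ has Lipschitz constant $2+o(1)$ in $L^\infty$. Hence $\delta n_e\mapsto\bar n(\phi')+\rho$ has Lipschitz constant $6g\chi+o(1)<1$. Its fixed point is $O(\e)$. Local elliptic estimates and the smoothness of $V$ give the bounds for $A'$ and $\phi'$. Continuity follows from compactness and uniqueness. \cqfd

\noindent\underline{Proof of Theorem \ref{th2}(i).}
Set $\Lambda=C_*+1$. A constant $\Lambda'\geq1$ will be fixed below, after which $\e$ is taken small. Consider the closed convex set and its relatively open subset
\[
\mathcal C=\{\|f\|\leq\Lambda'\}\times\mathcal A,\qquad\mathcal O=\{(f,\phi,A,v)\in\mathcal C:[f]<\Lambda\},
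\]
where $f$ has the topology of $L^2(M_0\,dp\,dx)$.

\smallskip\noindent{\it The map.}
Given a point of $\mathcal C$ and $\tau,s\in[0,1]$, solve
\begin{equation}\label{map}
Tf'+\nu f'=s(Kf+\e\Gamma(f')),
\end{equation}
with $P+\e Mf'$ satisfying (\ref{bc}) for the data $(\tau\theta_w,\tau u_w)$. The zero flux condition determines $m$, and hence the incoming values $\mathcal B(Jf')$, from $Jf'$. On bounded sets and for small $\e$, the map $\mathcal B$ has Lipschitz constant $C$, and $\|\mathcal B(J)\|\leq C(1+\|J\|_\infty)$. The problem reads
\[
f'=\mathcal E\mathcal B(J)+s\,\mathcal S(Kf+\e\Gamma(f')),\qquad J=Jf'.
\]
The curvature of $\partial D$ and the force tend to zero with $\e$. So a characteristic joining two boundary points in bounded time is almost tangential, and $\|J\mathcal Ez\|_\infty\leq o(1)\|z\|$. The problem is therefore a contraction for $(J,f')$ in the norm $\|J\|_\infty+c\|f'\|$, with $c$ small. Its solution satisfies $\|f'\|\leq C_1\Lambda'$, where $C_1\geq1$ does not depend on $\Lambda'$.

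By (\ref{map}), $\rho=\e\la f'\ra$ and $j=\e\la pf'\ra$ satisfy the hypotheses of Lemma \ref{l52}. Let $\bar f$ be $f'$ truncated to $[-\Lambda'w,\Lambda'w]$, and set
\[
\mathcal T_{\tau,s}(f,\phi,A,v)=(\bar f,\phi',A',v')\in\mathcal C .
\]

\smallskip\noindent{\it Continuity and compactness.}
Fix $\e$. Take a sequence in $\mathcal C$ whose fields converge, with $f_k\rightharpoonup f$ weakly. The characteristics converge and preserve volume. Their exit times converge almost everywhere, since those which graze the boundary form a null set.

The functions $z_k=\mathcal S_kK_kf_k$ converge weakly to $z=\mathcal SKf$, and
\[
\int_D\la\nu_kz_k^2\ra+\frac12\int_{\partial D}\la|p\cdot\nn|z_k^2\ra=\int_D\la f_kK_kz_k\ra .
\]
By the averaging lemma, $K_kz_k\to Kz$ strongly. So the right-hand side converges to the corresponding expression for $z$. Hence $z_k$ and its trace converge strongly.

Now $f'$ is the uniform limit of its Picard iterates. These are built from $\mathcal SKf$ by the operations $\mathcal E$, $\mathcal S$, $\mathcal B$, $J$ and $\Gamma$, each of which is continuous under bounded convergence in measure, jointly with the fields. Thus $f_k'\to f'$ strongly, and $\mathcal T_{\tau,s}$ is a compact homotopy.

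\smallskip\noindent{\it The truncation is inactive.}
At a fixed point with $[f]\leq\Lambda$, it holds that $|f|\leq|f'|\leq C_1|f|$. For small $\e$, Lemma \ref{l51} applies to $f'$ with $\beta=1$. It gives $\|f'\|\leq C(C_1\Lambda+1)$, with $C$ independent of $\Lambda'$. Fix $\Lambda'$ larger than this number. Then $f=f'$, and $F=P+\e Mf$ satisfies
\begin{equation}\label{hom}
TF=s(C_{12}+C_{22})(F)-(1-s)\nu(F-P).
\end{equation}
For $s=1$ we have $\dv j=\mathcal R$. So (\ref{mad}) holds, and the fixed point is a solution of (\ref{kin})--(\ref{bc}) satisfying (\ref{bounds}).

\smallskip\noindent{\it Positivity.}
Write (\ref{hom}) as
\[
TF+\big(s\ell(F)+(1-s)\nu\big)F=sC^+(F)+(1-s)\nu P .
\]
The incoming values are positive. Let $\lambda=\|F^-/M\|$, where $F^-$ is the negative part of $F$. The operator $C^+$ is a sum of products with positive coefficients. By the estimates of Lemma \ref{l21}, its negative part is at most $C\lambda(1+\e\nu)Mw$. Since $\|f\|\leq\Lambda'$, $F^-$ is supported in $H\geq c|\log\e|$, where $\nu\geq c|\log\e|^{1/2}$. Integration along characteristics gives $\lambda\leq C(|\log\e|^{-1/2}+\e)\lambda$. Hence $F\geq0$.

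\smallskip\noindent{\it No fixed point has $[f]=\Lambda$.}
For $s=1$, any $\tau\in[0,1]$ and small $\e$, this follows from Proposition \ref{p41}.

Let now $\tau=0$ and $s<1$. For $\delta>0$ set
\[
F_\delta=F+\delta P,\qquad y_\delta=H+\log\frac{F_\delta}{1+F_\delta},\qquad h(F)=\int_P^F\Big(H+\log\frac t{1+t}\Big)dt .
\]
Then $Th(F_\delta)=y_\delta TF$ and $|y_\delta|\leq C+H+|\log\delta|$. By the $H$-theorem, $\int y_\delta(C_{12}+C_{22})(F_\delta)dp\leq0$. Replacing $F$ by $F_\delta$ on the right of (\ref{hom}) costs $O(\delta|\log\delta|)$ after integration against $y_\delta$.

At the wall, the incoming values of $F_\delta$ come from an even function of $p$, for which $y_\delta=\e m+O(\delta)$. The convexity of $h$ and the zero flux condition then give $\int p\cdot\nn\,h(F_\delta)dp\geq-C\delta$. Therefore, for fixed $\e$,
\[
(1-s)\int_D\int\nu(F_\delta-P)y_\delta\,dp\,dx\leq C\delta|\log\delta| .
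\]
The integrand is nonnegative. By Fatou's lemma $F=P$, that is $f=0$.

\smallskip\noindent{\it Conclusion.}
The fixed point index \cite{GD} of $\mathcal T_{\tau,s}$ on $\mathcal O$ is constant along the path from $(\tau,s)=(1,1)$ through $(0,1)$ to $(0,0)$. The map $\mathcal T_{0,0}$ has the constant value $(0,\phi_0,\sqrt{\rho_s},0)\in\mathcal O$, so the index is one. Hence $\mathcal T_{1,1}$ has a fixed point in $\mathcal O$. \cqfd

\noindent\underline{End of the proofs of Theorems \ref{th1} and \ref{th2}.}
The existence proof is valid whether or not $\mathcal M=\{0\}$. Apply it with a nonconstant $\theta_w$. By Proposition \ref{p41}, the case $\mathcal M=\{0\}$ is then impossible. So Theorem \ref{th1} follows from Proposition \ref{p31}, and Theorem \ref{th2}(ii) is Proposition \ref{p41} with $\tau_\e=1$. \cqfd

\end{document}
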